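\documentclass{amsart}
\usepackage{amssymb, amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Tight universal sums of generalized pentagonal numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_5(x)=\frac{3x^2-x}2$. A sum $\alpha_1P_5(x_1)+\cdots+\alpha_kP_5(x_k)$ is {\it tight $\T(n)$-universal} if the positive integers it represents are precisely $n,n+1,n+2,\dots$. Ju's ``pentagonal theorem of $109$'' decides this property for $n=1$, and M. Kim settled $n\ge7$. We extend the theorem to every $n\ne2$. A sum with coefficients at least $n$ is tight $\T(n)$-universal if and only if it represents $3,4,5,22,47,52,62$ when $n=3$, and $n,\dots,2n-1$ when $n\ge4$. For $n=2$ we prove that all $250$ quaternary candidates are tight $\T(2)$-universal. This reduces the expected criterion $2,3,9,53,77,141$ to four ternary sums, which remain open.
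\end{abstract}

\maketitle

\section{Introduction}

The {\it generalized pentagonal numbers} $0,1,2,5,7,12,15,\dots$ are the values of $P_5(x)=\frac{3x^2-x}{2}$ at the integers. Given positive integers $\alpha_1,\dots,\alpha_k$, put
$$
\Phi_{\alpha_1,\dots,\alpha_k}=\alpha_1P_5(x_1)+\cdots+\alpha_kP_5(x_k).
$$
A {\it partial sum} is obtained by keeping some or all of the terms.

By the ``$15$-theorem'' of Conway and Schneeberger (see \cite{b}), finitely many explicit integers decide whether a positive definite integral quadratic form represents all positive integers. Bosma and Kane \cite{bk} found the analogue for triangular numbers, and Ju and Oh \cite{jo} for generalized octagonal numbers. Building on Oh's ternary classification \cite{oh}, Ju \cite{ju} proved that $\Phi_{\alpha_1,\dots,\alpha_k}$ represents all positive integers as soon as it represents the elements of
$$
C_1=\{1,3,8,9,11,18,19,25,27,43,98,109\}.
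$$
The version with non-negative variables is due to Ju and D. Kim \cite{jd}.

A sum with least coefficient $n$ can at best represent all of $\T(n)=\{n,n+1,\dots\}$. If it does, it is called {\it tight $\T(n)$-universal}, and it is {\it proper} if no shorter partial sum has this property. Ju's theorem is the case $n=1$. Tight universal sums are classified for all $n$ in the case of squares \cite{ko}, triangular numbers \cite{mk} and generalized octagonal numbers \cite{jk8}. For generalized pentagonal numbers, M. Kim \cite{mk} treated $n\ge7$. For $2\le n\le6$, Ju and M. Kim \cite{jk} found $373$ candidates for the proper sums, tested them up to $10^6$, and were led to the criterion sets
$$
\begin{gathered}
C_2=\{2,3,9,53,77,141\},\qquad C_3=\{3,4,5,22,47,52,62\},\\
C_n=\{n,n+1,\dots,2n-1\}\quad(n\ge4).
\end{gathered}
$$
The recent work of B. M. Kim and J. Y. Kim \cite{kk} concerns $n\ge8$, and its chart of known cases leaves $2\le n\le6$ open for pentagonal numbers.

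In this paper, we prove the tight universality of all $369$ candidates having more than three terms. The consequence is the following extension of Ju's theorem (Theorem \ref{main}).
\begin{quote}
{\it For every $n\ne2$, a sum of generalized pentagonal numbers with coefficients at least $n$ represents all integers $N\ge n$ if and only if it represents the elements of $C_n$.}
\end{quote}
For $n=2$ we prove the same statement for every sum having none of
\begin{equation}\label{four}
\Phi_{2,2,3},\quad \Phi_{2,3,6},\quad \Phi_{2,3,7},\quad \Phi_{2,3,9}
\end{equation}
as a partial sum. The unrestricted statement for $n=2$ is then equivalent to the assertion that these four sums represent every $N\ge2$, which we have not proved.

For $N\le10^6$ we rely on the computation published in \cite{jk}. The proofs for $N>10^6$ can be checked by hand. As in \cite{ju}, we use the last variable to move $N$ into a residue class on which a ternary sum is under control. We also use the argument with a rational isometry of infinite order found in \cite{oh,jos,ju}. Our isometries are reflections attached to isotropic lines modulo small primes, an explicit form of the walks in Linnik's method (see \cite{emv}). In the hardest cases one prime does not suffice, and we compare the walks at two primes.

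We write $N\to\Phi$ if $\Phi$ represents $N$. For a quadratic form $f$, the symmetric bilinear form with $B(v,v)=f(v)$ is denoted by $B$, and a {\it solution} always means an integer solution. Other terminology follows \cite{om}.

\section{General tools}

Since $24P_5(t)+1=(6t-1)^2$, we have $N\to\Phi_{\alpha_1,\dots,\alpha_k}$ exactly when
$$
\alpha_1x_1^2+\cdots+\alpha_kx_k^2=24N+\alpha_1+\cdots+\alpha_k
$$
has a solution with every $x_i$ prime to $6$.

The five forms below are regular, that is, they represent every positive integer that they represent over all $\Z_p$ (see \cite{di} for the diagonal ones and \cite{jks} for the others). In particular, each represents all positive integers described on its right.
\begin{equation}\label{reg}
\begin{array}{ll}
x^2+y^2+2z^2&\text{odd},\\
x^2+y^2+5z^2&\text{congruent to $2$ modulo $4$},\\
x^2+3y^2+3z^2&\text{congruent to $1$ modulo $3$},\\
x^2+y^2+yz+4z^2&\text{prime to $3$},\\
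Q(a,b,c)=2(a^2+b^2+c^2)+3(ab+bc+ca)\quad&\text{prime to $5$}.
\end{array}
\end{equation}
The form $Q$ is equivalent to $x^2+y^2+2z^2+xy+yz+zx$, and
\begin{equation}\label{Q}
12Q(a,b,c)=3(b-c)^2+4(a+2b+2c)^2+5(2a+b+c)^2.
\end{equation}

Let $f$ be a positive definite ternary form. The reflection in a vector $g\neq0$ is
$$
\sigma_g(v)=v-\frac{2B(v,g)}{f(g)}\,g.
$$
Suppose that $f$ has an integral Gram matrix of determinant $d$, and let $p\nmid2d$ be a prime. For the equation $f(v)=m$, call $p$ {\it split} if $\left(\frac{-dm}p\right)=1$ and {\it inert} if $\left(\frac{-dm}p\right)=-1$. There are $p+1$ isotropic lines modulo $p$. We write $v\perp_p g$ if $B(v,g)\equiv0\Mod p$.

\begin{lem}\label{lines}
Let $f(v)=m$. If $p$ is not inert, then $v$ is orthogonal modulo $p$ to an isotropic line. If $p$ is split, there are two such lines.
\end{lem}

\begin{proof}
If $p\mid m$, take any isotropic line containing $v$ modulo $p$. If $p$ is split, the orthogonal complement of $v$ modulo $p$ has determinant $dm$ up to squares, so it is a hyperbolic plane.
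\end{proof}

\begin{lem}\label{rot}
Let $g,h$ be rational vectors with $\kappa=4B(g,h)^2/(f(g)f(h))\notin\Z$. If $\sigma_g\sigma_h$ maps a finite set $T$ into itself, then $B(v,g)=B(v,h)=0$ for all $v\in T$.
\end{lem}

\begin{proof}
On the plane spanned by $g$ and $h$, the map $\sigma_g\sigma_h$ is a rotation of trace $\kappa-2$. This is not an algebraic integer, so the rotation has infinite order. A vector with finite orbit therefore projects to zero in that plane.
\end{proof}

For $w$ prime to $6$, put $N_w=N-\alpha(w^2-1)/24$. If $N_w\to\Phi_{\alpha_1,\alpha_2,\alpha_3}$, then $N\to\Phi_{\alpha_1,\alpha_2,\alpha_3,\alpha}$.

\begin{lem}\label{choice}
{\rm(i)} If $q$ is prime to $6$, every class modulo $q$ contains an integer $w$ prime to $6$ with $N-N_w\le\alpha q^2/6$.

{\rm(ii)} Let $p\ge5$ be a prime not dividing $b$. Then $a+bw^2$ takes $(p+1)/2$ values modulo $p$, and one of them is zero or a square. If $b$ is a square modulo $p$, one of them is a nonzero square.
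\end{lem}

\begin{proof}
(i) The four members of the class in $[-2q,2q)$ have consecutive residues modulo $6$, so one of them is prime to $6$.

(ii) There are only $(p-1)/2$ non-squares. Let $b$ be a square. If $p\mid a$, take $w=1$. Otherwise $r^2-bw^2\equiv a$ has $p-1$ solutions $(r,w)$, of which at most two have $r\equiv0$.
\end{proof}

In our applications $m$ is a linear function of $N_w$ whose slope divides $24$. So Lemma \ref{choice} lets us make given primes $p\nmid6d\alpha$ simultaneously non-inert. We can also make $p$ split if the coefficient of $w^2$ in $-dm$ is a square modulo $p$. The product $q$ of the primes will be at most $143$ and $\alpha\le141$, so $N_w>0$ for $N>10^6$.

At the primes $2$ and $3$ we use the factorization $P_5(s)-P_5(t)=(s-t)(3s+3t-1)/2$. It shows that $P_5$ permutes the classes modulo $3^e$, and that $P_5(t)$ modulo $4$ depends only on $t$ modulo $8$. All four classes modulo $4$ occur.

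The next lemma is due to Jones \cite{jones}.

\begin{lem}\label{jones}
Let $k=2$ or $5$. A positive multiple of $3$ of the form $x^2+ky^2$ can be so written with $3\nmid xy$.
\end{lem}

\begin{proof}
Write $x+y\sqrt{-k}=3^e\beta$ with $3\nmid\beta$. Multiply $\beta$ successively by $e$ factors of norm $9$, namely $1\pm2\sqrt{-2}$ or $2\pm\sqrt{-5}$. The two choices have sum prime to $3$, so at each step one of them keeps the product indivisible by $3$. Finally, $3\mid x^2+ky^2$ gives $x^2\equiv y^2\Mod3$.
\end{proof}

Let $\mathcal O=\Z[\frac{1+\sqrt{-15}}2]$, and fix $\rho\in\Z_2$ with $\rho^2=-15$ and $\rho\equiv25\Mod{64}$. For $\beta=y+z\sqrt{-15}\in\mathcal O[\frac12]$ with $y$ prime to $3$, define
$$
j=\ord_2(y+\rho z),\qquad j'=\ord_2(y-\rho z),\qquad c=z/y\bmod3.
$$
These are additive in products, and $j,j'$ are the valuations at the two primes above $2$. The number $\theta=(1+\sqrt{-15})/4$ has norm $1$ and $(j,j',c)=(-1,1,1)$.

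\begin{lem}\label{15}
{\rm(i)} Let $y\equiv z\Mod2$ be integers with $3\nmid y$. Unless
\begin{equation}\label{jc}
j\equiv2-c\quad\text{and}\quad j'\equiv2+c\Mod3,
\end{equation}
we have $2(y^2+15z^2)=3A^2+5C^2$ with $A,C$ prime to $6$. In particular, this holds if $\ord_2(y^2+15z^2)\not\equiv1\Mod3$.

{\rm(ii)} If $x\equiv z\Mod 2$ are not both zero, then $4(3x^2+5z^2)=3A^2+5C^2$ with $A,C$ odd.
\end{lem}

\begin{proof}
(i) Negating $z$ exchanges $j$ and $j'$ and negates $c$, so assume $j+c\not\equiv2\Mod3$. Put $y_1+z_1\sqrt{-15}=\beta\theta^{j-1}$. Its valuations are $1$ and $j+j'-1\ge1$. Hence it lies in $2\mathcal O$, so $y_1,z_1\in\Z$, and $y_1+z_1\equiv2\Mod4$. Also $z_1/y_1\equiv c+j-1\not\equiv1\Mod3$. Take $A=(y_1+5z_1)/2$ and $C=(y_1-3z_1)/2$.

(ii) If $x+z\equiv2\Mod4$, take $A=(x+5z)/2$ and $C=(3x-z)/2$. For odd $x,z$, a change of sign gives this congruence. In the remaining case $x/2$ and $z/2$ are integers of equal parity, and induction lets us replace $x,z$ by odd integers.
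\end{proof}

\begin{lem}\label{156}
Let $l$ be a positive odd integer.

{\rm(i)} We have $729l=X^2+5W^2+6U^2$ with $W$ prime to $6$ and $3\nmid U$.

{\rm(ii)} If $l\equiv1\Mod3$, then $27l=X^2+5W^2+6U^2$ with $W$ prime to $6$.
\end{lem}

\begin{proof}
Let $F(s,r,k)=s^2+r^2+5k^2$. When $F\equiv2\Mod4$, exactly two variables are odd. If $s$ is even and $r\equiv k\Mod4$ are odd, then
\begin{equation}\label{F}
\tfrac32F(s,r,k)=\left(\tfrac{r-5k}2\right)^2+5\left(\tfrac{r+k}2\right)^2+6\left(\tfrac s2\right)^2,
\end{equation}
and $W=(r+k)/2$ is odd. The map $\mu(s,r,k)=(2s-5k,3r,s+2k)$ multiplies $F$ by $9$ and exchanges the parities of $s$ and $k$.

(i) Solve $F=6l$, so that $s^2+r^2\equiv k^2\Mod3$. If $k$ is even, arrange $s\equiv k\Mod3$ by exchanging $r,s$ and changing signs, and apply $\frac13\mu$. Thus we may assume that $s$ is even and $r,k$ are odd. If $3\mid k$, then $3\mid r$, so Lemma \ref{jones} for $r^2+5k^2$ lets us assume $3\nmid k$. Apply $\mu$ twice, each time first choosing the sign of $s$ so that $3\nmid s+2k$. We get $F=486l$ with $r,k$ odd, $3\mid r$ and $3\nmid sk$. Adjust the sign of $r$ and use \eqref{F}.

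(ii) Solve $F=2l$. Modulo $3$, the solution is $(\pm1,\pm1,0)$ or $(0,0,\pm1)$. If $k$ is even, apply $\mu$ once and finish as in (i). Otherwise assume that $s$ is even and $r\equiv k\Mod4$. Apply \eqref{F} to the solution $(3s,5k-2r,r+2k)$ of $F=18l$. Then $W=(7k-r)/2$ is prime to $3$.
\end{proof}

\section{Tight universal sums of generalized pentagonal numbers}

Table 3.1 lists the candidates of Ju and M. Kim other than \eqref{four}. By the computation in \cite[Section 4]{jk}, {\it each sum in the table represents every integer from $n$ to $10^6$}. It remains to represent the integers $N>10^6$.

\medskip
\begin{center}
\begin{tabular}{ccllr}
\multicolumn{5}{c}{Table 3.1. Proper tight $\T(n)$-universal sums}\\
\hline
&$n$&Sums&$\alpha$&Number\\ \hline
(4-1)&2&$\Phi_{2,3,3,\alpha}$&$3\le\alpha\le77$, $\alpha\ne6,7,9,76$&71\\
(4-2)&2&$\Phi_{2,3,4,\alpha}$&$4\le\alpha\le141$, $\alpha\ne6,7,9,140$&134\\
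(4-3)&2&$\Phi_{2,3,5,\alpha}$&$5\le\alpha\le53$, $\alpha\ne6,7,9,52$&45\\
(4-4)&3&$\Phi_{3,4,5,\alpha}$&$3\le\alpha\le22$, $\alpha\ne5,10,15,20,21$&15\\
(4-5)&4&$\Phi_{4,5,6,7}$&&1\\ \hline
(5-1)&3&$\Phi_{3,4,5,5,\alpha}$&$5,10,15,20,21,62$ or $23\le\alpha\le59$&43\\
&3&$\Phi_{3,4,5,10,\alpha}$&$10,15,20,21,47$ or $23\le\alpha\le44$&27\\
&3&$\Phi_{3,4,5,15,\alpha}$&$15,20,21,52$ or $23\le\alpha\le49$&31\\
(5-2)&5&$\Phi_{5,6,7,8,9}$&&1\\ \hline
(6-1)&6&$\Phi_{6,7,8,9,10,11}$&&1\\ \hline
\end{tabular}
\end{center}
\medskip

\begin{thm}\label{quaternary}
The $266$ quaternary sums in Table 3.1 are tight $\T(n)$-universal.
\end{thm}

\begin{proof}
In each case we first find residue classes of non-negative integers represented by the first three terms, and then choose the last variable.

\medskip
\noindent\textbf{Case (4-1)} $(\alpha_1,\alpha_2,\alpha_3)=(2,3,3)$. Put $m=3N+1$ and $f=x^2+3y^2+3z^2$.

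\smallskip
{\it Claim. If $N\not\to\Phi_{2,3,3}$, then $m\equiv4$ or $8\Mod{16}$, and $7$ is inert.}
\smallskip

Let $k\equiv1\Mod3$ be positive. A solution $(x,y,z)$ of $f=k$ has $3\nmid x$, and gives the solutions
\begin{equation}\label{double}
(x\mp3y,\ 2z,\ x\pm y)
\end{equation}
of $f=4k$. Call a solution {\it mixed} if $x\not\equiv y\Mod2$. Then \eqref{double} is mixed as well.

If $x\equiv z\Mod2$, the three pairs $(x,z)$ and $(\frac{x\mp3z}2,\frac{x\pm z}2)$ give the same value of $x^2+3z^2$; call them {\it associates}. Exactly one has second entry divisible by $3$. Either all three pairs are even, or one is even and two are odd.

A mixed solution of $f=k$ always exists. For $k\equiv1,2\Mod4$, every solution is mixed. For $k\equiv3\Mod4$, there is a solution with $y$ odd. Any such solution has $x\equiv z\Mod2$, and we pass to an even associate of $(x,z)$. For $4\mid k$, use \eqref{double} and induction.

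Assume $N\not\to\Phi_{2,3,3}$. If $f(X,Y,Z)=4m$, then $24N+8=2X^2+3(Y+Z)^2+3(Y-Z)^2$. So for odd $X$ it cannot happen that exactly one of $Y,Z$ is divisible by $3$. Using both signs in \eqref{double}, we obtain in turn:
\begin{enumerate}
\item[(A)] every mixed solution of $f=m$ has $3\mid y$ and $3\nmid z$;
\item[(B)] if $4\mid m$, every mixed solution of $f=m/4$ has $3\mid y$ and $3\mid z$;
\item[(C)] $16\nmid m$, since a mixed solution of $f=m/16$ would have $3\mid x\pm y$.
\end{enumerate}
If $m\equiv1,2\Mod4$, both $(x,y,z)$ and $(x,z,y)$ are mixed, contrary to (A).

Suppose that $k=m$ or $k=m/4$ is congruent to $3$ modulo $4$. Passing to an even associate of $(x,z)$ shows that every solution of $f=k$ with $y$ odd has $3\mid y$. Such a solution has $x$ even, for otherwise $(x,y)$ would have two odd associates, both with second entry divisible by $3$. Hence all three associates of $(x,z)$ give mixed solutions. Both $3\mid z$ and $3\nmid z$ occur among them, contrary to (A) or (B).

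Thus $m/4\equiv1,2\Mod4$, and every solution $v$ of $f=m/4$ is $(\pm1,0,0)$ modulo $3$. The isotropic lines modulo $7$ are spanned by the vectors $g=(2,\pm1,0)$, $(2,0,\pm1)$, $(1,\pm1,\pm1)$, all with $f(g)=7$. If $v\perp_7g$, then $\sigma_g(v)=v-\lambda g$ with $\lambda\in\Z$ prime to $3$, which contradicts (B). Lemma \ref{lines} gives the claim.

Now let $N>10^6$. If $7\nmid\alpha$, make $7$ non-inert by Lemma \ref{choice}. If $7\mid\alpha$, then $16\nmid\alpha$, so $\alpha P\equiv8\Mod{16}$ for one of the generalized pentagonal numbers $P=1,2,12,40$. By the claim, $\Phi_{2,3,3}$ represents $N$ or $N-\alpha P$.

\medskip
\noindent\textbf{Case (4-2)} $(\alpha_1,\alpha_2,\alpha_3)=(2,3,4)$. Put $m=8N+3$ and $f=x^2+y^2+2z^2$.

\smallskip
{\it Claim. We have $N\to\Phi_{2,3,4}$ if $m\equiv1\Mod3$, if $9\mid m$, and in each of the following situations.}
\begin{center}
\begin{tabular}{l|ccc|cccc}
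&(a)&(b)&(c)&(d)&(e)&(f)&(g)\\ \hline
$m\bmod3$&2&2&2&0&0&0&0\\
split&&&11&5&7&7&13\\
not inert&7&5, 11&13&&5&13&5
\end{tabular}
\end{center}
\smallskip

Let $S$ be the set of solutions of $f=m$ with $x$ odd. It is nonempty, and its elements have $4\mid y$ and $z$ odd. By Lemma \ref{jones}, the number $3z^2+\frac32y^2=(z+y)^2+2(z-\frac y2)^2$ equals $A^2+2C^2$ with $3\nmid AC$. It is $3$ modulo $8$, so $A,C$ are odd. Since $24N+9=2A^2+3x^2+4C^2$,
\begin{equation}\label{234}
N\to\Phi_{2,3,4}\quad\text{if $f=m$ has a solution with $x$ prime to $6$.}
\end{equation}

Assume $N\not\to\Phi_{2,3,4}$. Then $3\mid x$ on $S$. Lemma \ref{jones} for $x^2+2z^2$ now shows that $3\nmid z$ on $S$. Hence $m\not\equiv1\Mod3$. Also $9\nmid m$, since otherwise we could multiply a solution for $m/9$ by $3$.

If $m\equiv2\Mod3$, then $v\equiv(0,0,\pm1)\Mod3$ on $S$, and we put $S_0=S$. If $3\mid m$, let $S_0$ be the nonempty set of $v\in S$ with $v\equiv\pm(0,1,1)\Mod3$. The following vectors $g$ span the $p+1$ isotropic lines modulo $p$:
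$$
\begin{array}{ll}
p=5:&(1,\pm2,0),\ (\pm2,\pm2,1);\\
p=7:&(\pm1,\pm2,1),\ (\pm2,\pm1,1);\\
p=11:&(\pm3,0,1),\ (0,\pm3,1),\ (\pm4,\pm2,1),\ (\pm2,\pm4,1);\\
p=13:&(\pm2,3,0),\ (\pm1,\pm2,2),\ (\pm2,\pm1,2),\ (\pm2,\pm2,3).
\end{array}
$$
Each has $f(g)=p$, or has $f(g)=2p$ and $g_1$ even. So $v\in S_0$ and $v\perp_pg$ imply $\sigma_g(v)\in S$, and the first coordinate gives $3\mid g_1B(v,g)$. This leaves the following vectors, whose lines we call {\it admissible}.
\begin{center}
\begin{tabular}{c|l|l}
$p$&$m\equiv2\Mod3$&$m\equiv0\Mod3$\\ \hline
5&$(1,\pm2,0)$&$(\pm2,-2,1)$\\
7&none&$(\pm1,-2,1)$, $(\pm2,1,1)$\\
11&$(\pm3,0,1)$, $(0,\pm3,1)$&(not used)\\
13&$(\pm2,3,0)$, $(\pm2,\pm2,3)$&$(\pm2,3,0)$, $(\pm1,2,2)$, $(\pm2,-1,2)$
\end{tabular}
\end{center}
In the last column $3\mid B(v,g)$, so in both columns $\sigma_g(v)\in S_0$. If moreover $v\perp_qh$ for an isotropic line $h$ modulo another prime $q$, then $\sigma_g(v)\perp_q\sigma_g(h)$. Thus {\it $\sigma_g(h)$ must be admissible modulo $q$}. The lists are stable under negating the first coordinate, which halves the computations below.

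(a) No line modulo $7$ is admissible, contrary to Lemma \ref{lines}.

(b) For $g=(1,\pm2,0)$, the images of the admissible vectors modulo $11$ have the form $\frac15(\pm9,\pm12,5)$ or $\frac15(\pm12,\pm9,5)$. No coordinate vanishes modulo $11$, so none is admissible.

(c) For $g=(3,0,1)$ we have $\sigma_g(h)\equiv h+B(g,h)g\Mod{13}$. This sends the lines $(\pm2,3,0)$ and $(2,\pm2,3)$ to the inadmissible lines $(-2,\pm1,2)$ and $(-1,\pm2,2)$. Only $h=(-2,\pm2,3)$ remain, and for these $B(g,h)=0$. The admissible lines modulo $11$ and $13$ are stable under all sign changes and under exchanging the first two coordinates. So in general $h=(2\epsilon,2\delta,3)$ with $\epsilon,\delta=\pm1$, and $g$ is $(-3\epsilon,0,1)$ or $(0,-3\delta,1)$.

Choose $h$ so that $T=\{v\in S_0:v\perp_{13}h\}$ is nonempty. Since $11$ is split, every $v\in T$ is orthogonal modulo $11$ to both vectors $g$. Both reflections fix $h$, and hence preserve $T$. Lemma \ref{rot}, with $\kappa=16/121$, gives $3\epsilon x=2z$. But $x$ is odd.

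(d) Both reflections in $(\pm2,-2,1)$ preserve $S_0$. Lemma \ref{rot}, with $\kappa=4/25$, gives $x=0$, a contradiction.

(e) For $g=(2,-2,1)$ we have $\sigma_g(h)\equiv h-3B(g,h)g\Mod7$. This sends the lines $(2,1,1)$ and $(-2,1,1)$ to the inadmissible lines $(2,-1,1)$ and $(-1,2,1)$. So every $v\in S_0$ is orthogonal modulo $7$ to both of $(\pm1,-2,1)$. Lemma \ref{rot}, with $\kappa=100/49$, gives $x=0$.

(f) For $g=(1,-2,1)$ we have $\sigma_g(h)\equiv h-4B(g,h)g\Mod{13}$. The resulting lines are in the middle column below, and none is admissible. So every $v\in S_0$ is orthogonal modulo $7$ to both of $(\pm2,1,1)$. Lemma \ref{rot}, with $\kappa=4/49$, gives $x=0$.
$$
\begin{array}{c|c|c}
h&\text{line of }\sigma_{(1,-2,1)}(h)\bmod13&\text{line of }\sigma_h(2,-2,1)\bmod5\\ \hline
(2,3,0)&(-1,-2,2)&(-2,2,1)\\
(-2,3,0)&(2,2,3)&(2,-2,1)\\
(1,2,2)&(-2,-2,3)&(1,-2,0)\\
(-1,2,2)&(1,-2,2)&(2,2,1)\\
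(2,-1,2)&(2,1,2)&(2,-2,1)\\
(-2,-1,2)&(2,-2,3)&(1,2,0)
\end{array}
$$

(g) Let $g=(2,-2,1)$. The set $T=\{v\in S_0:v\perp_5g\}$ is nonempty, since we may negate $x$. We have $\sigma_h(g)\equiv g+B(g,h)h\Mod5$. The last column shows that every $v\in T$ is orthogonal modulo $13$ to $(-2,3,0)$ and $(2,-1,2)$, and that both reflections preserve $T$. Lemma \ref{rot}, with $\kappa=196/169$, gives $2x=3y$. This is impossible because $x$ is odd and $4\mid y$. The claim follows.

\smallskip
Now let $N>10^6$. If $3\nmid\alpha$, one of $N,N-\alpha,N-2\alpha$ has $m\equiv1\Mod3$. So let $3\mid\alpha$; then passing to $N_w$ does not change $m$ modulo $3$, and we may assume $m\not\equiv1\Mod3$. The coefficient of $w^2$ in $-2(8N_w+3)$ is $2\alpha/3$, so we can make $p$ split whenever $\left(\frac{6\alpha}p\right)=1$.

If $m\equiv2\Mod3$, use (a) when $7\nmid\alpha$, (b) when $7\mid\alpha$ and $\alpha\ne105$, and (c) when $\alpha=105$. If $3\mid m$ and $9\nmid\alpha$, one of $N,N-\alpha,N-2\alpha$ has $9\mid m$. If $3\mid m$ and $9\mid\alpha$, use
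$$
\begin{array}{ll}
\text{(d) for }\alpha=36,54,81,99,126,\qquad&\text{(e) for }\alpha=27,108,117,\\
\text{(f) for }\alpha=45,90,&\text{(g) for }\alpha=18,63,72.
\end{array}
$$

There remains $\alpha=135$ with $m\equiv\pm3\Mod9$. Then $m+45=24K$, where $K=(N+6)/3$ is prime to $3$. It suffices to solve
\begin{equation}\label{135}
8K=A^2+2C^2+3(X^2+5W^2),\qquad A\text{ odd},\quad W\text{ prime to }6.
\end{equation}
Indeed, $3(A^2+2C^2)=(A+2C)^2+2(A-C)^2$ equals $x^2+2z^2$ with $x$ prime to $6$ by Lemma \ref{jones}. Then $f(x,3X,z)=8N_W+3$, and \eqref{234} applies.

If $K\equiv2\Mod3$, choose an odd $A$ with $0<A<243$ and $A^2\equiv8K-81\Mod{243}$. Then $8K-A^2=81l$ with $l>0$ and $l\equiv1\Mod6$. Lemma \ref{156}(ii) solves \eqref{135} with $C=3U$.

If $K\equiv1\Mod3$, choose $0\le u<270$ such that $K-u^2=18k$ with $k$ prime to $15$; these are solvable conditions on $u$ modulo $2$, $27$ and $5$. As $k>0$, we can solve $Q(a,b,c)=k$. Since $3\nmid k$, a permutation makes $2a+b+c$ prime to $3$. By \eqref{Q} and Lemma \ref{15}(ii), $48k=3V^2+X^2+5W^2$ with $V,W$ odd and $3\nmid W$. Take $A=3V$ and $C=2u$.

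\medskip
\noindent\textbf{Case (4-3)} $(\alpha_1,\alpha_2,\alpha_3)=(2,3,5)$. Put $m=12N+5$ and $f=x^2+y^2+15z^2$.

\smallskip
{\it Claim. If $N\not\to\Phi_{2,3,5}$, then $N$ is odd, $13$ is inert, and either $7$ is inert or $17\mid m$.}
\smallskip

Assume $N\not\to\Phi_{2,3,5}$. Every solution of $f=m$ has $3\nmid xy$. Since $2m=24N+10$, Lemma \ref{15}(i) shows that {\it every solution with $x$ odd satisfies \eqref{jc}}.

By \eqref{reg}, $m=x^2+y^2+15z^2$ with $x\in\Z$ and $\beta=y+z\sqrt{-15}\in\mathcal O$. If $x$ is even, then $\beta$ has norm $1$ modulo $4$, so $y,z\in\Z$ with $y$ odd, and we exchange $x$ and $y$. So let $x$ be odd. Then $j+j'\ge2$. Multiplying $\beta$ by a power of $\theta$, we may assume $j=1$, and hence $y,z\in\Z$. If $N$ is even, then $j+j'=2$, contrary to \eqref{jc}. Thus $N$ is odd and $j'\ge2$, so $y\equiv z\Mod4$ are odd.

The set $S$ of solutions with $x\equiv y\equiv z\Mod4$, all odd, is therefore nonempty. On $S$ we have $j=1$, so \eqref{jc} gives $c=1$ and $j'\in\{3,6,9,\dots\}$. Applying this also with $x$ and $y$ exchanged, we find on $S$ that
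\begin{equation}\label{24}
x\equiv y\equiv z\Mod{24},\qquad\text{and}\qquad x\equiv z\Mod{16}\ \text{ or }\ x\equiv25z\Mod{64}.
\end{equation}
Any solution with odd entries that are congruent modulo $3$ lies in $S$: some change of signs puts it in $S$, and by \eqref{24} the three signs are equal. Let $h=(15,0,-1)$, so that $\sigma_h(v)=v-\frac{x-z}8h$. It follows that
\begin{equation}\label{h}
v\in S\ \text{ and }\ x\equiv z\Mod{16}\quad\text{imply}\quad\sigma_h(v)\in S.
\end{equation}

Up to exchanging the first two coordinates, the vectors $g$ in the next table span all isotropic lines modulo $13$ and $7$. If $v\in S$ and $v\perp_pg$, then $\sigma_g(v)=(x',y',z')$ is a solution with $x'$ odd. Its invariant $c$ and the classes of $y'\pm\rho z'$ modulo $8$ depend only on $v$ modulo $24$; when $f(g)=4p$, this uses that $g_2\pm\rho g_3$ is even. Since $v\equiv z(1,1,1)\Mod{24}$, we may read off the invariants from $\sigma_g(1,1,1)$.
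$$
\begin{array}{c|c|c|c}
p&g&p\,\sigma_g(1,1,1)&(j,j',c)\\ \hline
13&(2,3,0)&(-7,-17,13)&(2,1,1)\\
&(5,5,1)&(-37,-37,3)&(1,\ge3,0)\\
&(5,-5,1)&(-17,43,7)&(1,2,1)\\
&(-5,-5,1)&(23,23,11)&(1,2,1)\\
&(6,1,1)&(-53,2,2)&(2,\ge3,1)\\
&(6,-1,1)&(-47,23,3)&(1,2,0)\\
&(-6,-1,1)&(37,17,9)&(1,\ge3,0)\\
&(-6,1,1)&(43,8,8)&(\ge3,\ge3,1)\\ \hline
7&(2,3,1)&(-13,-23,-3)&(1,2,0)\\
&(-2,3,1)&(23,-17,-1)&(1,\ge3,2)\\
&(-2,-3,1)&(17,22,2)&(\ge3,2,2)\\
&(2,-3,1)&(-7,28,0)&(2,2,0)
\end{array}
$$
For each prime, \eqref{jc} excludes every row except the last.

Suppose that $13$ is not inert. Then some $v\in S$ has $v\perp_{13}g$ with $g=(-6,1,1)$. As $B(v,g)$ is even and $(1+\rho)/26\equiv1\Mod{32}$,
$$
y'+\rho z'=y+\rho z-\frac{1+\rho}{26}B(v,g)\equiv6x+10z\Mod{64}.
$$
If $x\equiv25z\Mod{64}$, this gives $j=5$ while $c=1$, contrary to \eqref{jc}. So $\sigma_h(v)\in S$ by \eqref{24} and \eqref{h}. But $\sigma_h(v)$ is orthogonal modulo $13$ to $8\sigma_h(g)=(57,8,1)\equiv(5,-5,1)$, which was excluded. Hence $13$ is inert.

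Suppose that $7$ is not inert. Then $T=\{v\in S:v\perp_7(2,-3,1)\}$ is nonempty. The same line is spanned by $g'=(5,10,-1)$. For $v\in T$ we have $\sigma_{g'}(v)=v-\lambda g'$, where $\lambda=(x+2y-3z)/14\in12\Z$. This vector lies in $S$, so \eqref{24} gives $8\mid y-z-11\lambda$. Hence $8\mid\lambda$, that is, $x\equiv z\Mod{16}$. Therefore $\sigma_h(v)\in S$, and it is orthogonal modulo $7$ to
$$
8\sigma_h(2,-3,1)=(1,-24,9)\equiv2(-3,2,1).
$$
Thus $\sigma_{(1,-1,0)}\sigma_h$ maps $T$ into itself. Lemma \ref{rot}, with $\kappa=15/8$, gives $x=y=z$ and $m=17x^2$. This proves the claim.

Now let $N>10^6$. If $\alpha$ is odd, then $N$ or $N-\alpha$ is even. If $13\nmid\alpha$, make $13$ non-inert. The only remaining value is $\alpha=26$. For it, Lemma \ref{choice} with $q=119$ makes $7$ non-inert and $m$ prime to $17$.

\medskip
\noindent\textbf{Case (4-4)} $(\alpha_1,\alpha_2,\alpha_3)=(3,4,5)$. Put $m=2N+1$.

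\smallskip
{\it Claim. Let $N\not\equiv2\Mod5$. Then $N\to\Phi_{3,4,5}$ if $m\equiv2\Mod3$, if $9\mid m$, or if $N\not\equiv1\Mod4$.}
\smallskip

Since $5\nmid m$, the equation $Q(a,b,c)=m$ has a solution, and at least two of its entries are odd. If all are odd, assume $a\equiv b\Mod4$ and replace $c$ by the even number $-c-3(a+b)/2$; this preserves $Q$. So the set $S$ of solutions with $a,b$ odd and $c$ even is nonempty. It is symmetric in $a$ and $b$.

The vectors $e_1=(-1,1,1)$, $e_2=(1,-1,1)$, $e_3=(1,1,-1)$ have $Q(e_i)=3$. The linear forms $\ell_i=B(\,\cdot\,,e_i)$ are $a+2b+2c$, $2a+b+2c$ and $2a+2b+c$, and they are independent modulo $3$. On $S$ the three numbers squared in \eqref{Q} are odd, and $2a+b+c\equiv-\ell_1\Mod3$. Hence $N\to\Phi_{3,4,5}$ if some $v\in S$ has $3\nmid(b-c)\ell_1(v)$.

If $m\equiv2\Mod3$, exactly one of $a,b,c$ is prime to $3$. We may assume that it is $b$ or $c$, and we are done.

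If $9\mid m$, then $S$ contains a multiple of $3$. Take $v=3^kv_0\in S$ with $v_0\not\equiv0\Mod3$ and $k\ge1$ minimal, and choose $i$ with $3\nmid\ell_i(v_0)$. Then $\sigma_{e_i}(v)=3^{k-1}(3v_0-2\ell_i(v_0)e_i)$ lies in $S$, so $k=1$. After exchanging $a,b$ if necessary, this vector is $\pm e_2$ or $\pm e_3$ modulo $3$, and again we are done.

Let $N\not\equiv1\Mod4$, so that $3m\not\equiv1\Mod8$. Suppose that $3\mid\ell_1$ on all of $S$. By symmetry, $\sigma_{e_1}$ and $\sigma_{e_2}$ both preserve $S$. Lemma \ref{rot}, with $\kappa=4/9$, then gives $\ell_1=0$, although $\ell_1$ is odd. Hence $12m=3x^2+4y^2+5z^2$ with $x,y,z$ odd and $3\nmid yz$. Taking $x\equiv z\Mod4$, we have
$$
3x^2+5z^2=2(Y^2+15Z^2),\qquad Y=\tfrac{3x+5z}4,\quad Z=\tfrac{x-z}4.
$$
Here $Y^2+15Z^2=2(3m-y^2)$ has $2$-adic order $2$ or $3$. Lemma \ref{15}(i) completes the proof of the claim.

We deduce the following for $3\le\alpha\le22$ and $N\ge2\cdot10^5$:
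\begin{equation}\label{345}
N\to\Phi_{3,4,5,\alpha}\quad\text{unless $5\mid\alpha$ and $N\equiv2\Mod5$.}
\end{equation}
Put $N'=N-\alpha P_5(t)$, and choose $t$ modulo $5$ so that $N'\not\equiv2\Mod5$. If $3\nmid\alpha$, arrange $2N'+1\equiv2\Mod3$. If $4\nmid\alpha$, arrange $N'\not\equiv1\Mod4$. If $\alpha=12$ and $3\nmid N$, then either $2N'+1\equiv2\Mod3$, or we can arrange $9\mid2N'+1$. These are conditions on $t$ modulo $120$. So we may take $|t|\le60$, which gives $N'>0$, and the claim applies.

Finally let $\alpha=12$ and $3\mid N$. For $w=3$ or $w=9$, the odd number $2N+2-w^2\equiv2\Mod3$ is prime to $5$. The claim gives $24N+24=3x^2+4(y^2+3w^2)+5z^2$ with $x,y,z$ prime to $6$. Choose the sign of $y$ so that $y-w\equiv2\Mod4$. Then $(\frac{y+3w}2,\frac{y-w}2)$ gives the same value of $y^2+3w^2$, and both entries are prime to $6$.

\medskip
\noindent\textbf{Case (4-5)} $(\alpha_1,\alpha_2,\alpha_3)=(4,5,6)$. For $N>10^6$, choose $|t|\le121$ so that $N'=N-7P_5(t)>0$ satisfies $243\mid8N'+5$. By Lemma \ref{156}(i), $24N'+15=X^2+5W^2+6U^2$ with $W$ prime to $6$ and $3\nmid U$. Reducing modulo $8$ and $3$ shows that $U$ is odd, $X\equiv2\Mod4$ and $3\nmid X$. Hence $N'\to\Phi_{4,5,6}$.
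\end{proof}

\begin{thm}\label{quinary}
The $102$ quinary sums and the senary sum in Table 3.1 are tight $\T(n)$-universal.
\end{thm}

\begin{proof}
Let $N>10^6$.

\smallskip
\noindent\textbf{Case (5-1)} $\Phi_{3,4,5,5b,\alpha}$ with $b=1,2,3$. By \eqref{345} we may assume $N\equiv2\Mod5$. If $5\nmid\alpha$, apply \eqref{345} to $N-\alpha$. So let $\alpha=5c$. Then $c\ge b$, and $c$ is at most $11$, $8$, $9$ for $b=1,2,3$ respectively. For these pairs $\Phi_{1,b,c,15}$ represents all non-negative integers by \cite[Table 3.1]{ju}. Since $P_5(1-5x)=25P_5(x)+1$, our sum takes every value of $7+5\Phi_{15,20,1,b,c}$. In particular, it represents $N$.

\smallskip
\noindent\textbf{Case (5-2)} $\Phi_{5,6,7,8,9}$. As in \cite{mk}, we merge two terms by equating their variables. Merging $5$ and $7$ leaves $3\Phi_{2,3,4}+8P_5(t)$. Choose $|t|\le4$ so that $N-8P_5(t)=3N'$ with $N'\equiv2\Mod3$. Then $N'\to\Phi_{2,3,4}$ by the claim in Case (4-2).

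\smallskip
\noindent\textbf{Case (6-1)} $\Phi_{6,7,8,9,10,11}$. This has the partial sum $2\Phi_{3,4,5}+7P_5(t)$. Choose $|t|\le20$ so that $N-7P_5(t)=2N'$ with $N'$ even and $N'\not\equiv2\Mod5$. Then $N'\to\Phi_{3,4,5}$ by the claim in Case (4-4).
\end{proof}

The criterion now follows by the escalation argument of \cite{b,jk}.

\begin{thm}\label{main}
Let $n\ge1$, and let $\Phi$ be a sum of generalized pentagonal numbers whose coefficients are at least $n$. If $n=2$, assume that no sum in \eqref{four} is a partial sum of $\Phi$. Then $\Phi$ is tight $\T(n)$-universal if and only if it represents every element of $C_n$. Moreover:
\begin{enumerate}
\item[(i)] no element of $C_n$ can be omitted;
\item[(ii)] there are exactly $116$ proper tight $\T(3)$-universal sums, and $\Phi_{n,n+1,\dots,2n-1}$ is the only proper one for $n\ge4$;
\item[(iii)] the assumption for $n=2$ can be removed if and only if the four sums in \eqref{four} represent every $N\ge2$.
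\end{enumerate}
\end{thm}

\begin{proof}
The case $n=1$ is \cite{ju}, with minimality noted in \cite{jk}. Let $n\ge2$, and suppose that $\Phi$ represents $C_n$. A positive value of $\Phi$ below $2n$ must be a coefficient, so $\Phi_{n,\dots,2n-1}$ is a partial sum. This partial sum is tight $\T(n)$-universal for $n=4,5,6$ by Theorems \ref{quaternary} and \ref{quinary}, and for $n\ge7$ by \cite[Proposition 3.3]{mk}.

Let $n=2$ or $3$. The {\it truant} of a sum is the least $t\ge n$ that it does not represent. If $\Phi$ represents the truant $t$ of a partial sum, the representation uses a further coefficient $\alpha$. Then $t-\alpha$ is zero or at least $n$, so $\alpha=t$ or $n\le\alpha\le t-n$. The relevant truants, which are those found in \cite{jk}, are
$$
\begin{array}{cccc|cccc}
\Phi_{2,3}&\Phi_{2,3,3}&\Phi_{2,3,4}&\Phi_{2,3,5}&\Phi_{3,4,5}&\Phi_{3,4,5,5}&\Phi_{3,4,5,10}&\Phi_{3,4,5,15}\\ \hline
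9&77&141&53&22&62&47&52.
\end{array}
$$
They lie in $C_n$, so $\Phi$ has a partial sum in \eqref{four} or in Table 3.1. The criterion and (iii) follow from Theorems \ref{quaternary} and \ref{quinary}, because each sum in \eqref{four} represents $C_2$. For fixed $n$, no listed sum is a partial sum of another, which gives (ii).

For (i) we argue as in \cite{jk}. Each $t\in C_n$ is the truant of a sum displayed above or of $\Phi_{n,\dots,t-1}$, which is empty for $t=n$. Adding a tight $\T(t+1)$-universal sum to it produces a sum that represents every element of $\T(n)$ except $t$.
\end{proof}

\end{document}
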